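\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in,letterpaper]{geometry}
\usepackage{amssymb,amsthm,mathrsfs,enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathscr F}
\newcommand{\X}{\mathscr X}
\newcommand{\Y}{\mathscr Y}
\newcommand{\Lo}{\mathscr L}
\newcommand{\A}{\mathscr A}
\newcommand{\M}{\mathscr M}
\newcommand{\Ss}{\mathscr S}
\newcommand{\E}{\mathscr E}
\newcommand{\K}{\mathscr K}
\newcommand{\U}{\mathcal U}
\newcommand{\spd}{\mathfrak c}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\bdd}{\mathrm b}
\newcommand{\rng}{\operatorname{rng}}

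\begin{document}

\title[Fronts beyond spectral degeneracy]{Global continuation of monotone fronts beyond spectral degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a global implicit function theorem for monotone fronts of fully nonlinear elliptic equations on cylinders in which the limiting states need not be stable. It extends a theorem of Chen, Walsh, and Wheeler, whose solution curves stop when a principal eigenvalue at infinity reaches zero. Our branches pass through such points, and through transitions between pushed and pulled fronts, provided the exponential decay rates stay away from zero. An example shows that this proviso cannot be removed.

The kernel hypothesis of the earlier theorem turns out to be automatic, its transversality hypothesis is weakened to a change of sign, and analyticity is needed only to obtain a curve rather than a connected set. We also prove persistence and uniqueness of the fronts in question, and find a normal form for their speed at the pushed-to-pulled transition.
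\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Consider the boundary value problem
\begin{equation}\label{pde}
\left\{\begin{aligned}
\mathcal F(y,u,\nabla u,D^2u,\Lambda)&=0&&\text{in }\Omega,\\
\mathcal G(y,u,\nabla u,\Lambda)&=0&&\text{on }\Gamma_1,\\
u&=0&&\text{on }\Gamma_0,
\end{aligned}\right.
\end{equation}
for a function $u(x,y)$ on the cylinder $\Omega=\R\times\Omega'$, with parameters $\Lambda\in\R^m$. The base $\Omega'\subset\R^{n-1}$ is a bounded domain of class $C^{k+2+\alpha}$, where $k\ge0$ and $0<\alpha<1$. Its boundary is split into disjoint closed sets $\Gamma_0'$ and $\Gamma_1'$, either of which may be empty, and $\Gamma_i=\R\times\Gamma_i'$. We suppose that
\[
(\xi_0,\xi_1,\xi_2,\Lambda)\longmapsto\big(\mathcal F(\cdot,\xi_0,\xi_1,\xi_2,\Lambda),\,\mathcal G(\cdot,\xi_0,\xi_1,\Lambda)\big)
\]
is a $C^\infty$ map from an open set $\mathcal V$ into $C^{k+\alpha}(\overline{\Omega'})\times C^{k+1+\alpha}(\Gamma_1')$. When it is real analytic we speak of the \emph{analytic case}. The only structural assumptions are ellipticity and obliqueness: $\mathcal F_{\xi_2}\ge c_1I$ and $\mathcal G_{\xi_1}\cdot\nu\ge c_1$ for a constant $c_1>0$, where $\nu$ is the outward normal.

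Chen, Walsh, and Wheeler \cite{CWW} built a global continuation theory for monotone fronts of \eqref{pde} in the analytic case. Write the problem as $\F(u,\Lambda)=0$, and let $\sigma_0^\pm$ be the principal eigenvalues on $\Omega'$ of its linearizations at the states $u(\pm\infty,\cdot)$. For $\Lambda=(\lambda,\mu)$, their global implicit function theorem \cite[Theorem 1.1]{CWW} starts from a strictly monotone front at which
\begin{gather}
\ker\F_u(u,\Lambda)=\operatorname{span}\{u_x\},\label{H1}\tag{H1}\\
\sigma_0^+<0\quad\text{and}\quad\sigma_0^-<0,\label{H2}\tag{H2}\\
\F_\mu(u,\Lambda)\notin\rng\F_u(u,\Lambda).\label{H3}\tag{H3}
\end{gather}
It produces a curve of fronts that blows up, undergoes a heteroclinic degeneracy, closes into a loop, or meets a \emph{spectral degeneracy}. The last term means that $\sigma_0^+$ or $\sigma_0^-$ tends to zero along a bounded sequence. Those authors doubt that monotonicity can be preserved without \eqref{H2}, and that a spectral degeneracy can be passed without more structure. Later work has applied their theory \cite{CWWshear} and has analyzed the limits of the internal bores it produces \cite{CWWextreme}. Spectral degeneracy also remains an alternative in the recent continuation result \cite{CWZ} for forced fronts. To our knowledge the abstract theorem has not been improved.

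We show that, in the full generality of \eqref{pde}, continuation is governed by the decay of the front rather than by the stability of its limits. There is a class of \emph{critical} fronts, containing all those that satisfy \eqref{H2} as well as pushed and pulled fronts, within which a spectral degeneracy is harmless unless a decay rate tends to zero. The strongest statement one could hope for would dispense with the spectral alternative altogether. We give a counterexample to that statement.

\subsection{Statement of abstract results}

Let
\[
\X:=\{u\in C_\bdd^{k+2+\alpha}(\overline\Omega):u|_{\Gamma_0}=0\},\qquad
\Y:=C_\bdd^{k+\alpha}(\overline\Omega)\times C_\bdd^{k+1+\alpha}(\Gamma_1),
\]
where the subscript indicates a finite H\"older norm, and let $\X'$ and $\Y'$ consist of their $x$-independent elements. Denote by $D(u,\Lambda)$ the distance from the range of $(u,\nabla u,D^2u,\Lambda)$ to the complement of $\mathcal V$, and put
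\[
\U:=\{(u,\Lambda)\in\X\times\R^m:D(u,\Lambda)>0\},\qquad N(u,\Lambda):=\|u\|_\X+|\Lambda|+1/D(u,\Lambda).
\]
Then $\F\colon\U\to\Y$ is smooth, and analytic in the analytic case. We add a wave speed $c$ by setting
\[
\F^c(u,\Lambda):=\F(u,\Lambda)+(cu_x,0).
\]

A \emph{front} is a triple $\zeta=(u,\Lambda,c)\in\U\times\R$ with $\F^c(u,\Lambda)=0$ and $u_x<0$ in $\Omega\cup\Gamma_1$. Increasing fronts are covered by reflecting in $x$. The front is \emph{standing} if $c=0$, so that it solves \eqref{pde}. Its limits $U_\pm$ as $x\to\pm\infty$ determine a point $\pi(\zeta):=(U_+,U_-,\Lambda)$ of the set
\[
\E:=\Theta^{-1}(0)\subset\mathscr P:=\X'\times\X'\times\R^m,\qquad
\Theta(U_+,U_-,\Lambda):=\big(\F(U_+,\Lambda),\F(U_-,\Lambda)\big).
\]
Fix $y_0\in\Omega'$. As in \cite{CWW}, we select one translate of each front by calling it \emph{normalized} if $2u(0,y_0)=U_+(y_0)+U_-(y_0)$.

Let $\Lo_\pm:=\F^c_u(U_\pm,\Lambda)$. For each $\kappa\in\R$ there are a unique number $\sigma^\pm(\kappa)$ and a unique positive $\varphi^\pm_\kappa\in\X'$ such that
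\begin{equation}\label{dispersion}
\Lo_\pm e^\pm_\kappa=\big(\sigma^\pm(\kappa)e^\pm_\kappa,0\big),\qquad e_\kappa^\pm:=e^{\mp\kappa x}\varphi_\kappa^\pm(y),\qquad\varphi_\kappa^\pm(y_0)=1.
\end{equation}
Thus $\sigma^\pm(0)=\sigma_0^\pm$. We will see that $\sigma^\pm$ is strictly convex, and that for every front the \emph{decay rate}
\[
\kappa_\pm:=\mp\lim_{x\to\pm\infty}\frac{u_{xx}(x,y_0)}{u_x(x,y_0)}
\]
exists and is a nonnegative root of $\sigma^\pm$. Put $d_\pm:=(\sigma^\pm)'(\kappa_\pm)$.

\begin{definition}
If $\kappa_\pm>0$, the tail at $\pm\infty$ is called \emph{steep} when $d_\pm>0$, \emph{pulled} when $d_\pm=0$, and \emph{shallow} when $d_\pm<0$. A front is \emph{critical} if each of its tails is steep or pulled. The normalized critical fronts form a subset $\M$ of $\X\times\R^m\times\R$, and $\Ss\subset\M$ is the set of standing ones.
\end{definition}

By convexity, a tail with $\sigma_0^\pm<0$ is steep. So every front satisfying \eqref{H2} is critical. Our first theorem reduces the local study of $\Ss$ to one scalar equation. It makes no assumption on the stability or nondegeneracy of the limiting states.

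\begin{theorem}[Speed function]\label{speed theorem}
Let $\zeta_0\in\M$ have at least one steep tail, and let $p_0:=\pi(\zeta_0)$.
\begin{enumerate}[label=\rm(\alph*)]
\item\label{persistence part} \textup{(Persistence)} The map $\pi$ is a homeomorphism from a neighborhood of $\zeta_0$ in $\M$ onto a neighborhood of $p_0$ in $\E$. We write $\spd(p)$ for the speed of the front lying over $p$.
\item\label{normal form part} \textup{(Regularity)} If both tails are steep, the local inverse of $\pi$ extends smoothly to a neighborhood of $p_0$ in $\mathscr P$. If the tail at $\pm\infty$ is pulled, then
\begin{equation}\label{normal form}
\pm\spd(p)=c_*(p)+\max\{\tau(p),0\}^2,\qquad c_*(p):=\min_{\kappa>0}\frac{\sigma^\pm(\kappa)|_{c=0}}{\kappa},
\end{equation}
where $c_*$ and $\tau$ are smooth near $p_0$ in $\mathscr P$. In the analytic case, all of these smooth maps are analytic.
\item\label{uniqueness part} \textup{(Uniqueness)} Suppose that $\mathcal V$ is convex. Then $\zeta_0$ is the only element of $\M$ over $p_0$. If also $\sigma_0^-<0$, then no front over $p_0$ has a smaller speed.
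\end{enumerate}
\end{theorem}

We say that a sequence $\zeta_j=(u_j,\Lambda_j,0)$ in $\Ss$ \emph{degenerates} if one of the following holds.
\begin{enumerate}[label=\rm(B\arabic*)]
\item\label{blowup} (Blowup) $N(u_j,\Lambda_j)\to\infty$.
\item\label{splitting} (Splitting) $N(u_j,\Lambda_j)$ is bounded and $\pi(\zeta_j)\to(U_+,U_-,\Lambda)$. There are $x_j^\pm$ with $x_j^+-x_j^-\to\infty$ such that $u_j(\cdot+x_j^\pm,\cdot)$ converges in $C^{k+2}_\loc(\overline\Omega)$ to a front $u^\pm$, and
\[
U_+=u^+(+\infty,\cdot)<u^+(-\infty,\cdot)\le u^-(+\infty,\cdot)<u^-(-\infty,\cdot)=U_-\quad\text{in }\Omega'.
\]
\item\label{decay} (Loss of decay) $N(u_j,\Lambda_j)$ is bounded, and $\kappa_{j+}\to0$ or $\kappa_{j-}\to0$.
\end{enumerate}
Call $\zeta_0\in\Ss$ \emph{regular} if it has a steep tail and $D\Theta$ is onto at $p_0=\pi(\zeta_0)$. Then $\E$ is an $m$-dimensional manifold near $p_0$, and $\spd$ is a $C^1$ function on it. The next theorem is our main result.

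\begin{theorem}[Global implicit function theorem]\label{main theorem}
Let $m=2$, and let $\zeta_0\in\Ss$ be regular.
\begin{enumerate}[label=\rm(\alph*)]
\item\label{smooth part} \textup{(Smooth case)} Suppose that the differential of $\spd$ at $p_0$ is nonzero. Then near $\zeta_0$ the set $\Ss$ is an arc through $\zeta_0$. Either the two halves of this arc lie in the same connected component of $\Ss\setminus\{\zeta_0\}$, or each lies in a component that contains a degenerating sequence.
\item\label{analytic part} \textup{(Analytic case)} In the analytic case, suppose only that $\spd$ takes both signs in every neighborhood of $p_0$ in $\E$. Then $\zeta_0$ lies on a simple, piecewise analytic curve $\mathscr C\subset\Ss$. Either $\mathscr C$ is a closed loop, or $\mathscr C=\{\zeta(s):s\in\R\}$ and every sequence $\zeta(s_j)$ with $|s_j|\to\infty$ has a degenerating subsequence.
\end{enumerate}
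\end{theorem}

A piecewise analytic curve is a locally finite concatenation of paths that are analytic on closed intervals. The last theorem shows that the hypotheses of \cite{CWW} imply ours. It also determines exactly when a front with stable limits can be continued in the analytic case.

\begin{theorem}[Stable limiting states]\label{stable theorem}
Let $\zeta_0$ be a normalized standing front satisfying \eqref{H2}.
\begin{enumerate}[label=\rm(\alph*)]
\item\label{H1 part} The front $\zeta_0$ is regular and satisfies \eqref{H1}. If $m=2$ and \eqref{H3} holds, then the differential of $\spd$ at $p_0$ is nonzero.
\end{enumerate}
Suppose further that we are in the analytic case and that $\zeta_0$ is not isolated in $\Ss$.
\begin{enumerate}[label=\rm(\alph*),resume]
\item\label{two part} If $m=2$, then $\zeta_0$ lies on a nonconstant, locally analytic curve in $\Ss$ along which \eqref{H2} holds. The curve is closed, or else at each end \ref{blowup}, \ref{splitting}, or spectral degeneracy occurs along a sequence.
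\item\label{one part} If $m=1$, then the component of $\zeta_0$ in the part of $\Ss$ where \eqref{H2} holds is an analytic graph over an open interval of parameters. At each end, one of the same three alternatives occurs.
\end{enumerate}
\end{theorem}

In particular, \eqref{H1} can be deleted from both \cite[Theorem 1.1]{CWW} and \cite[Theorem 1.2]{CWW}. The curve in the latter theorem has no turning points and no secondary bifurcations.

\subsubsection*{On the hypotheses}

Regularity is required only at the starting point. Along the branch both tails may become pulled, and $\E$ may have singularities. The map $D\Theta$ is onto whenever the restrictions of $\Lo_\pm$ to $\X'$ are injective. If $\mu$ is itself a wave speed, entering \eqref{pde} only through a term $\mu u_x$ in $\mathcal F$, then $\partial_\mu\spd=-1$ and the condition on $\spd$ is automatic. In general some such condition is needed, since a front can be isolated (Example~\ref{other example}). A front with two pulled tails need not persist at any speed (Example~\ref{doubly pulled example}).

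The reason for excluding shallow tails is that they typically come in families of higher dimension.

\begin{proposition}[Shallow tails]\label{shallow proposition}
Let $\zeta_0=(u_0,\Lambda_0,c_0)$ be a front with one shallow tail, the other being steep or shallow. Then for every $(p,c)\in\E\times\R$ close to $(\pi(\zeta_0),c_0)$ there is a front over $p$ with speed $c$ close to $\zeta_0$.
\end{proposition}

It follows that in the monostable case $\sigma_0^-<0<\sigma_0^+$, a front of minimal speed is critical. For semilinear equations in cylinders, the existence, asymptotics, and uniqueness of bistable and monostable fronts go back to Berestycki and Nirenberg \cite{BN} and Vega \cite{Vega}. The simplicity of the translation eigenvalue is also classical in that setting; see \cite{VV}. Global continuation of monotone monostable fronts was carried out for delay equations in \cite{GT}.

The closest predecessor of Theorem~\ref{speed theorem} is the work of Avery, Holzer, and Scheel \cite{AHS}. They found the quadratic speed correction at a pushed-to-pulled transition for systems on the line, without a comparison principle. Their result is local, and the Fredholm indices and kernels are hypotheses. For \eqref{pde} we derive these properties from monotonicity.

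\subsubsection*{On the alternatives}

Splitting is a more precise form of the heteroclinic degeneracy of \cite{CWW}. Since $\sigma^\pm(\kappa_\pm)=0$, loss of decay implies spectral degeneracy. The converse fails. In Example~\ref{cubic example}, the curve of \cite{CWW} is a bounded piece of a curve in $\Ss$ that is unbounded in both directions. The same example shows that $\spd$ need not be $C^2$.

Alternative \ref{decay} cannot be dropped. If $\kappa_+=0<d_+$ at some front, then for all nearby fronts $\sigma^+$ is increasing on $[0,\infty)$ and has a root there, so none of them has $\sigma_0^+>0$. Example~\ref{dead end example} exhibits a bounded branch that ends at such a front and cannot be prolonged by monotone fronts of any kind.

If \eqref{pde} is invariant under $x\mapsto-x$, then $\sigma^\pm$ is even at $c=0$, and a standing front is critical exactly when \eqref{H2} holds. For such equations our improvements concern \eqref{H1}, \eqref{H3}, analyticity, and the shape of the curve. We do not treat the transmission problems considered in \cite{CWW}.

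\subsection{Idea of the proof}

Section~\ref{linear section} develops the linear theory in exponentially weighted H\"older spaces. The main tool is Harnack's inequality. It gives a gap, uniform in the coefficients, between the critical decay rate and all faster ones.

In Section~\ref{continuation section} we write each tail as $be_\kappa-a\,\partial_\kappa e_\kappa$ plus a faster remainder, and treat $\kappa$, $a$, $b$ as unknowns. This is a far-field/core decomposition of the kind used in \cite{AHS}. Steep and pulled tails are described together by the equations
\[
\sigma(\kappa)=0,\qquad\min\{a,\sigma'(\kappa)\}=0.
\]
They force $a\ge0$, which makes monotonicity an open property without any stability assumption. The resulting system is not differentiable, so analytic bifurcation theory does not apply to it directly. We use instead a mod $2$ degree argument in the tradition of Rabinowitz \cite{Rabinowitz}, and recover a curve from the local structure of semianalytic sets. Uniqueness comes from the sliding method of \cite{BN}.

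Section~\ref{example section} contains the examples, and Appendix~\ref{appendix} states the results that we quote.

\section{Linear theory}\label{linear section}

\subsection{Maximum principles}

An \emph{operator with bound $M$} is a pair $\Lo=(\Lo_1,\Lo_2)\colon\X\to\Y$. Here $\Lo_1$ is a second-order elliptic operator with $C_\bdd^{k+\alpha}$ coefficients, and $\Lo_2$ is an outward oblique first-order operator on $\Gamma_1$ with $C_\bdd^{k+1+\alpha}$ coefficients. The norms of the coefficients are at most $M$, and the ellipticity and obliqueness constants are at least $1/M$. The operator \emph{has limits} $\Lo_\pm$ if its translated coefficients converge locally in these norms to those of $x$-independent operators $\Lo_\pm$.

All functions below are locally $C^{k+2+\alpha}$ up to $\partial\Omega$ and vanish on $\Gamma_0$. Such a function is a subsolution if $\Lo_1v\ge0$ and $\Lo_2v\le0$, and a supersolution if the opposite inequalities hold. Let $\rho(y)$ be the distance to $\Gamma_0'$, with $\rho\equiv1$ if $\Gamma_0'$ is empty. We call $v$ \emph{positive} if $v/\rho$ has a positive lower bound for $x$ in each compact interval. Quotients by positive functions extend continuously to the boundary. By the strong maximum principle and the Hopf lemma, a nonnegative supersolution is positive or identically zero.

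Write $Q_R(t):=(t-R,t+R)\times\Omega'$. By Lemma~\ref{harnack lemma}, a nonnegative solution $v$ and a positive solution $\phi$ in $Q_2(t)$ satisfy
\begin{equation}\label{quotient harnack}
\max_{x=t}\frac v\phi\le C_H\min_{x=t}\frac v\phi,\qquad C_H=C_H(M)>1.
\end{equation}
Limits as $x\to\pm\infty$ are always uniform in $y$. Results stated at $+\infty$ have mirror images at $-\infty$.

\begin{lemma}[Quotients]\label{quotient lemma}
Let $\phi$ be a positive solution in $I\times\Omega'$, where $I$ is an open interval.
\begin{enumerate}[label=\rm(\alph*)]
\item\label{max part} If $v$ is a subsolution and $v/\phi$ attains its supremum on $I\times\overline{\Omega'}$, then $v/\phi$ is constant.
\item\label{PL part} Suppose that $I$ is unbounded above and that $g$ is a supersolution with $g/\phi\to\infty$ as $x\to\infty$. If $v$ is a solution with $v/g\to0$, then $\sup_{x\ge t}v/\phi=\max_{x=t}v/\phi$ for all $t\in I$.
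\end{enumerate}
\end{lemma}

\begin{proof}
If $S$ is the supremum in \ref{max part}, then $S\phi-v$ is a nonnegative supersolution that is not positive, so it vanishes. In \ref{PL part}, the quotient $(v-\eps g)/\phi$ tends to $-\infty$. By \ref{max part}, its maximum over $x\ge t$ is attained at $x=t$. Now let $\eps\to0$.
\end{proof}

\subsection{Decay rates}

Throughout, $\A$ denotes an $x$-independent operator, and $\sigma$ and $e_\kappa=e^{-\kappa x}\varphi_\kappa$ are defined for it as in \eqref{dispersion}. Note that
\begin{equation}\label{tilt}
\text{adding }-s+t(\partial_x+\kappa_0)\text{ to }\A_1\text{ preserves }e_\kappa\text{ and subtracts }s+t(\kappa-\kappa_0)\text{ from }\sigma(\kappa).
\end{equation}
The last assertion of the next lemma is proved by a standard extreme point argument; compare \cite{Agmon}.

\begin{lemma}[Dispersion relation]\label{dispersion lemma}
The pair $(\sigma(\kappa),\varphi_\kappa)\in\R\times\X'$ depends analytically on $\kappa$ and on the coefficients of $\A$, and $\sigma''>0$. Every positive solution of $\A v=0$ in $\Omega$ is a nonnegative linear combination of the functions $e_\kappa$ with $\sigma(\kappa)=0$.
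\end{lemma}

\begin{proof}
The linearization of the normalized eigenvalue problem has index zero by Lemma~\ref{eigenvalue lemma}. An element $(s,\psi)$ of its kernel has $\psi(y_0)=0$, and $v=e^{-\kappa x}\psi$ satisfies $(\A_1-\sigma(\kappa))v=se_\kappa$ and $\A_2v=0$. We may assume $s\ge0$. Lemma~\ref{quotient lemma}\ref{max part} then shows that $\psi/\varphi_\kappa$ is constant, so $\psi=0$ and $s=0$. Analyticity follows from the implicit function theorem.

To prove $\sigma''(\kappa)>0$, we may assume by \eqref{tilt} that $\sigma(\kappa)=\sigma'(\kappa)=0$. Then $\A\partial_\kappa^2e_\kappa=(\sigma''(\kappa)e_\kappa,0)$. The quotient $\partial_\kappa^2e_\kappa/e_\kappa=x^2+O(1+|x|)$ is nonconstant and attains its minimum. So $\partial_\kappa^2e_\kappa$ is not a supersolution, and $\sigma''(\kappa)>0$.

By Lemma~\ref{harnack lemma}, the nonnegative solutions with $v(0,y_0)=1$ form a compact convex subset of $C^{k+2}_\loc(\overline\Omega)$, and each satisfies $v(\cdot+t,\cdot)\le C(t)v$. An extreme point is therefore proportional to all of its translates. Hence it equals $e_\kappa$ for a root $\kappa$. There are at most two roots, and the Krein--Milman theorem finishes the proof.
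\end{proof}

For a positive function $v$, let $r[v](x):=-v_x(x,y_0)/v(x,y_0)$.

\begin{lemma}[Decay rates]\label{rate lemma}\leavevmode
\begin{enumerate}[label=\rm(\alph*)]
\item\label{riccati part} Let $v_j$ be positive solutions in $\Omega$ for operators with a common bound whose coefficients converge locally uniformly to those of $\A$. Then the roots of $\sigma$ form a set $\{\kappa_1,\kappa_2\}$ with $\kappa_1\le\kappa_2$, and along a subsequence
\[
r[v_j](0)\to r_*\in[\kappa_1,\kappa_2],\qquad r[v_j]'(0)\to(r_*-\kappa_1)(r_*-\kappa_2).
\]
\item\label{rate part} Let $v$ be a positive solution in $\Omega$ for an operator with limit $\A$ at $+\infty$. Then $r[v](x)$ converges to a root of $\sigma$ as $x\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
A subsequence of $v_j/v_j(0,y_0)$ converges in $C^2_\loc$ to a positive solution $v_*$ of $\A v_*=0$. By Lemma~\ref{dispersion lemma}, $v_*(x,y_0)=\beta_1e^{-\kappa_1x}+\beta_2e^{-\kappa_2x}$ with $\beta_i\ge0$. Part \ref{riccati part} follows by computing $r[v_*]$.

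For \ref{rate part}, apply \ref{riccati part} to translates of $v$. The limit points of $r=r[v]$ at $+\infty$ lie in $[\kappa_1,\kappa_2]$. If there were more than one, we could find $\ell\in(\kappa_1,\kappa_2)$ and $x_j\to\infty$ with $r(x_j)=\ell$ and $r'(x_j)\ge0$, contrary to \ref{riccati part}. So $r$ converges. As $r'\to0$ along some sequence, the limit is a root.
\end{proof}

\subsection{Asymptotics and Fredholm properties}

\begin{lemma}[Uniform gap]\label{gap lemma}
For each $M$ there is $\delta_0=\delta_0(M)>0$ with the following property. Let $\A$ have bound $2M$, let $\sigma(\kappa)=0\le\sigma'(\kappa)$, and let $0<\delta<\delta_0$.
\begin{enumerate}[label=\rm(\alph*)]
\item\label{liouville part} A solution of $\A v=0$ in $\Omega$ with $|v|\le C(1+e^{-\delta x})e_\kappa$ is a multiple of $e_\kappa$.
\item\label{invertible part} The operator $\A\colon e^{-(\kappa+\delta)x}\X\to e^{-(\kappa+\delta)x}\Y$ is invertible.
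\end{enumerate}
\end{lemma}

\begin{proof}
If $\sigma'(\kappa)>0$, let $g=e_{\kappa'}$ with $\kappa'$ slightly below $\kappa$. Otherwise let $g=-\partial_\kappa e_\kappa=(x+O(1))e_\kappa$. In both cases Lemma~\ref{quotient lemma}\ref{PL part} applies to $\pm v$. So the maximum $S(t)$ and minimum $I(t)$ of $v/e_\kappa$ on $\{x=t\}$ are also its extrema on $\{x\ge t\}$. Applying \eqref{quotient harnack} to $S(t)e_\kappa-v$ and $v-I(t)e_\kappa$ gives
\[
S(t)-I(t+2)\le C_H\big(S(t)-S(t+2)\big),\qquad S(t+2)-I(t)\le C_H\big(I(t+2)-I(t)\big).
\]
Adding, we find $(S-I)(t+2)\le e^{-2\delta_0}(S-I)(t)$, where $e^{-2\delta_0}:=(C_H-1)/(C_H+1)$. Hence
\[
(S-I)(t)\le e^{-2j\delta_0}(S-I)(t-2j)=O(e^{-2j(\delta_0-\delta)})\qquad\text{as }j\to\infty,
\]
which proves \ref{liouville part}.

By \ref{liouville part}, the $x$-independent operator $\mathscr B=e^{(\kappa+\delta)x}\A e^{-(\kappa+\delta)x}$ is injective on $\X$. Lemma~\ref{fredholm quoted} then gives $\|v\|_\X\le C\|\mathscr Bv\|_\Y$. On functions with a given period in $x$, the operator $\mathscr B$ has index zero and is therefore invertible. Given $f\in\Y$, choose periodic $f_j$ that are bounded in $\Y$ and equal to $f$ for $|x|\le j$. The periodic solutions of $\mathscr Bv_j=f_j$ are bounded in $\X$, and a subsequence converges locally to a solution $v\in\X$ of $\mathscr Bv=f$.
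\end{proof}

Let $\kappa$ be a root of $\sigma$ and $d:=\sigma'(\kappa)$. We call $\delta$ \emph{admissible} for this root if $0<\delta<\delta_0$ and, in case $d<0$, also $\sigma(\kappa+\delta)<0$. The conclusion of Lemma~\ref{gap lemma}\ref{invertible part} then holds for $d<0$ as well, by Lemma~\ref{fredholm quoted}.

\begin{lemma}[Asymptotics]\label{asymptotics lemma}
Let $\delta$ be admissible and put $\gamma:=\kappa+\delta$. Let $\kappa'\in(\kappa-\delta_0,\kappa)$, with $\sigma(\kappa')<0$ in case $d>0$. Suppose that $v\in e^{-\kappa'x}\X$ vanishes for $x\le-1$ and that $\A v\in e^{-\gamma x}\Y$. If $d=0$, suppose also that $v\ge0$. Then
\[
v=be_\kappa-a\,\partial_\kappa e_\kappa+\tilde w,\qquad a\ge0,\quad ad=0,
\]
where $a,b$ are constants and $\tilde w$ is the solution of $\A\tilde w=\A v$ in $e^{-\gamma x}\X$.
\end{lemma}

\begin{proof}
The function $E:=v-\tilde w$ solves $\A E=0$. It satisfies $|E|\le Ce_\gamma$ for $x\le0$ and $|E|\le Ce_{\kappa'}$ for $x\ge0$.

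If $d>0$, use Lemma~\ref{quotient lemma}\ref{PL part} with $g=e_{\kappa''}$ and $\kappa''$ slightly below $\kappa'$. It shows that $E/e_\kappa$ is bounded for $x\ge0$, so $E=be_\kappa$ by Lemma~\ref{gap lemma}\ref{liouville part}. The case $d<0$ is the mirror image, with the roles of $\gamma$ and $\kappa'$ exchanged.

Let $d=0$ and $g:=-\partial_\kappa e_\kappa$. Since $E\ge-\tilde w$, both $g$ and $\tilde E:=E+Ce_\kappa$ are positive solutions for large $x$, if $C$ is large. By Lemma~\ref{quotient lemma}\ref{max part}, the function $\ell(t):=\min_{x=t}\tilde E/g$ satisfies $\ell(t)\ge\min\{\ell(t_1),\ell(t_2)\}$ for $t_1<t<t_2$. It therefore has a limit $a\in[0,\infty]$.

If $a=\infty$, then Lemma~\ref{quotient lemma}\ref{PL part}, with $\tilde E$ as the supersolution, would make $g/e_\kappa$ bounded above. So $a<\infty$. Applying \eqref{quotient harnack} to $\tilde E-(a-\eps)g$ and $g$, and letting $\eps\to0$, we get $\tilde E/g\to a$. Thus $(E-ag)/g\to0$. As before, $(E-ag)/e_\kappa$ is bounded for $x\ge0$ and hence constant.
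\end{proof}

Fix smooth functions $\chi_\pm(x)\ge0$ with $\chi_++\chi_-=1$ and $\chi_\pm=1$ for $\pm x\ge1$. Given $\kappa_\pm$ and $\delta$, put
\begin{equation}\label{weight}
\omega:=\chi_+e^{-(\kappa_++\delta)x}+\chi_-e^{(\kappa_-+\delta)x}.
\end{equation}

\begin{lemma}[Index]\label{index lemma}
Let $\Lo$ have bound $M$ and limits $\Lo_\pm$. Let $\kappa_\pm$ be roots of $\sigma^\pm$ with slopes $d_\pm$, and let $\delta$ be admissible for both. Then $\Lo\colon\omega\X\to\omega\Y$ is Fredholm of index $-\iota$, where $\iota$ is the number of ends with $d_\pm\ge0$.
\end{lemma}

\begin{proof}
The limits of $\omega^{-1}\Lo\omega$ are invertible, so $\Lo$ is semi-Fredholm by Lemma~\ref{fredholm quoted}. Its index is unchanged by the linear homotopy to $\chi_+\Lo_++\chi_-\Lo_-$. It is also unchanged by a small perturbation of the form \eqref{tilt} that turns a zero slope into a positive one. So we may assume that $\Lo=\Lo_\pm$ for $\pm x\ge1$ and that $d_\pm\ne0$.

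Define $\tilde\omega$ as in \eqref{weight}, but with an exponent slightly below $\kappa_\pm$ in place of $\kappa_\pm+\delta$ at each end where $d_\pm>0$. The functions $\sigma^\pm$ are negative at the exponents of $\tilde\omega$. By Lemma~\ref{fredholm quoted}, $\Lo\colon\tilde\omega\X\to\tilde\omega\Y$ has index zero. Let
\[
\hat\X:=\omega\X\oplus\operatorname{span}\{\chi_\pm e^\pm_{\kappa_\pm}:d_\pm>0\}.
\]
By Lemma~\ref{asymptotics lemma}, applied to $\chi_\pm v$, a function $v\in\tilde\omega\X$ has $\Lo v\in\omega\Y$ if and only if $v\in\hat\X$.

Given $f\in\tilde\omega\Y$, solve $\Lo_\pm v_\pm=\chi_\pm f$ in the exponential weight that agrees with $\tilde\omega$ at $\pm\infty$. Then $f-\Lo(\chi_+v_++\chi_-v_-)$ has compact support, so it lies in $\omega\Y$. Hence $\Lo\colon\hat\X\to\omega\Y$ and $\Lo\colon\tilde\omega\X\to\tilde\omega\Y$ have the same kernel and isomorphic cokernels. Since $\omega\X$ has codimension $\iota$ in $\hat\X$, the lemma follows.
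\end{proof}

\section{Abstract global continuation}\label{continuation section}

Let $(u,\Lambda,c)$ be a front, and put $\Lo:=\F^c_u(u,\Lambda)$ and $\phi:=-u_x$. Schauder estimates for difference quotients show that $\phi\in\X$ is a positive solution of $\Lo\phi=0$. Let $A_\pm(x):=|u(x,y_0)-U_\pm(y_0)|$. Integrating the estimates of Lemma~\ref{harnack lemma} for $\phi$ in $x$, we obtain
\begin{equation}\label{amplitude}
\|u-U_\pm\|_{C^{k+2+\alpha}(Q_1(t))}\le CA_\pm(t),\qquad|u-U_\pm|\ge C^{-1}A_\pm(t)\rho\quad\text{in }Q_1(t),
\end{equation}
where $C$ depends only on a bound for $N+|c|$. In particular $\pi(u,\Lambda,c)\in\E$, and $\Lo$ has limits $\Lo_\pm$. By Lemma~\ref{rate lemma}\ref{rate part}, the rates $\kappa_\pm$ exist and are roots of $\sigma^\pm$. They lie in $[0,C]$, and $A_\pm(x)=e^{-\kappa_\pm|x|+o(|x|)}$ as $x\to\pm\infty$.

By strict convexity, $\sigma^\pm$ has at most one root with nonnegative slope, and such a root is the largest. Consequently $\kappa_\pm$ is continuous on $\M$.

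If $\sigma^\pm(\kappa')<0$, then Lemma~\ref{eigenvalue lemma} gives a positive $\psi\in\X'$ such that
\begin{equation}\label{barrier}
g:=e^{\mp\kappa'x}\psi\qquad\text{satisfies}\qquad\Lo_\pm g=e^{\mp\kappa'x}(-1,1).
\end{equation}
This $g$ is a supersolution for $\Lo$ when $\pm x$ is large, and $g/\phi\to\infty$ if $\kappa'<\kappa_\pm$.

Finally, replacing $u(x,y)$ by $-u(-x,y)$ and $c$ by $-c$ leads to a problem of the same type with the tails exchanged. We use this symmetry freely.

\subsection{Compactness or splitting}

\begin{lemma}\label{compactness lemma}
Let $\zeta_j\in\M$, with $N+|c|$ bounded and $\inf_j\kappa_{j\pm}>0$. After passing to a subsequence, $\pi(\zeta_j)$, $c_j$, and $\kappa_{j\pm}$ converge to limits $(U_+,U_-,\Lambda)$, $c$, and $\kappa_\pm$, and the following hold.
\begin{enumerate}[label=\rm(\alph*)]
\item\label{tail part} For each $\eta>0$ there is $\eps>0$ such that, for all large $j$,
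\[
A_{j\pm}(x)\le\eps\quad\Longrightarrow\quad\pm r[\phi_j](x)\ge\kappa_\pm-\eta\ \text{ and }\ A_{j\pm}(x\pm s)\le\eps e^{-(\kappa_\pm-\eta)s}\ \text{ for }s\ge0.
\]
\item\label{dichotomy part} Either $\zeta_j$ converges in $\M$, or it splits as described in \ref{splitting}.
\end{enumerate}
\end{lemma}

\begin{proof}
Solutions with $N$ bounded that converge in $C^2_\bdd$, along with their parameters and speeds, converge in $\X$. This follows from the Schauder estimate for the linear equation satisfied by their difference from the limit. So we can extract a subsequence along which $\pi(\zeta_j)$, $c_j$, and $\kappa_{j\pm}$ converge. The limit $\kappa_\pm$ is a root of the limiting $\sigma^\pm$ with nonnegative slope, hence the largest root.

For \ref{tail part}, take the upper sign. The second inequality follows by integrating the first. After decreasing $\eta$, we may assume that $\kappa_+-\eta$ is not a root. If the first inequality fails for every $\eps$, then along a subsequence there are $x_j$ with $A_{j+}(x_j)\to0$ and $r[\phi_j](x_j)<\kappa_+-\eta$. Since $r[\phi_j](+\infty)=\kappa_{j+}>\kappa_+-\eta$, we can increase $x_j$ so that
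\[
r[\phi_j](x_j)=\kappa_+-\eta,\qquad r[\phi_j]'(x_j)\ge0.
\]
Repeated use of \eqref{amplitude} shows that $u_j(\cdot+x_j,\cdot)\to U_+$ in $C^{k+2}_\loc$. This contradicts Lemma~\ref{rate lemma}\ref{riccati part}.

For \ref{dichotomy part}, take $\eta=\frac12\min\kappa_\pm$. The normalization gives $A_{j+}(0)=A_{j-}(0)$. This number exceeds $\eps$, since $r[\phi_j](0)$ cannot have both signs. Define $x_j^-<0<x_j^+$ by $A_{j\pm}(x_j^\pm)=\eps$. Along a subsequence, $u_j(\cdot+x_j^\pm,\cdot)$ converges locally to a nonincreasing solution $u^\pm$. By \ref{tail part} and \eqref{amplitude}, $u^\pm$ tends to $U_\pm$ at $\pm\infty$. It is not equal to $U_\pm$, so it is a front. If $x_j^+-x_j^-\to\infty$, then $u^+(x,\cdot)\le u^-(x',\cdot)$ for all $x$ and $x'$, and we have splitting.

Otherwise we may assume that the $x_j^\pm$ are bounded. Then \ref{tail part} and \eqref{amplitude} control the tails uniformly. So a subsequence of $u_j$ converges in $C^2_\bdd$, and hence in $\X$, to a normalized front with limits $U_\pm$. By \ref{tail part}, its rates are at least $\kappa_\pm-\eta$ for every $\eta>0$. They therefore equal $\kappa_\pm$, and the front is critical.
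\end{proof}

It follows that a sequence in $\Ss$ with no limit point in $\Ss$ has a degenerating subsequence.

\subsection{Far-field coordinates and monotonicity}

Fix $\delta>0$. Our unknown is
\[
z=(p,c,\kappa_+,\kappa_-,a_+,a_-,b_+,b_-,w)\in\mathscr W:=\mathscr P\times\R^7\times\X,
\]
where $p=(U_+,U_-,\Lambda)$ need not lie in $\E$. The objects $\Lo_\pm$, $\sigma^\pm$, $d_\pm$, $\omega$, and $e^\pm:=e^\pm_{\kappa_\pm}$ are now functions of $z$. By \eqref{tilt}, $e^\pm$ does not depend on $c$, and $\partial_c\sigma^\pm(\kappa)=\mp\kappa$. Set
\begin{equation}\label{ansatz}
E_\pm:=b_\pm e^\pm-a_\pm\partial_\kappa e^\pm,\qquad u[z]:=\sum_\pm\chi_\pm(U_\pm\pm E_\pm)+\omega w.
\end{equation}
Differentiating \eqref{dispersion} in $\kappa$ gives
\begin{equation}\label{residual}
\Lo_\pm E_\pm=\big(\sigma^\pm(\kappa_\pm)E_\pm-a_\pm d_\pm e^\pm,\,0\big).
\end{equation}
Consider the open set on which $\kappa_\pm>\delta$ and on which $(U_\pm,\Lambda)$ and $(u[z],\Lambda)$ lie in $\U$. There we define $\Psi(z)\in\Y\times\R^3$ by
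\begin{align*}
\Psi_1(z)&:=\omega^{-1}\Big[\F^c(u[z],\Lambda)-\sum_\pm\chi_\pm\big(\F(U_\pm,\Lambda)\pm\Lo_\pm E_\pm\big)\Big],\\
\Psi(z)&:=\big(\Psi_1(z),\ \sigma^+(\kappa_+),\ \sigma^-(\kappa_-),\ 2u[z](0,y_0)-U_+(y_0)-U_-(y_0)\big).
\end{align*}

The maps $z\mapsto u[z]\in\X$ and $\Psi$ are smooth, and analytic in the analytic case. Only the behavior of $\Psi_1$ for large $|x|$ needs comment. For large $x$, put $v=E_++\omega w$. Taylor's formula gives
\[
\Psi_1=\omega^{-1}\Lo_+(\omega w)+\omega^{-1}\int_0^1(1-t)\F_{uu}(U_++tv,\Lambda)[v,v]\,dt.
\]
The first term is a differential operator in $w$ with coefficients polynomial in $\kappa_+$. The second is a pointwise quadratic form in the functions $\omega^{-1/2}\partial^\beta v$, $|\beta|\le2$. In these functions the exponentials appear only as $x^le^{-(\kappa_+\pm\delta)x/2}$ with $l\in\{0,1\}$. Such factors depend analytically on $\kappa_+>\delta$ in every H\"older norm on $[1,\infty)$.

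We say that $\delta$ is \emph{admissible for a front} if $\delta<\kappa_\pm$ and $\delta$ is admissible for both roots. Because $\kappa_\pm$ is continuous on $\M$ and $\delta_0$ depends only on $M$, a single $\delta$ is admissible on a neighborhood of any compact subset of $\M$.

\begin{lemma}[Coordinates]\label{coordinate lemma}
Let $\zeta$ be a normalized front for which $\delta$ is admissible.
\begin{enumerate}[label=\rm(\alph*)]
\item\label{existence part} There is a unique $z$ with $u=u[z]$ whose entries $p,c,\kappa_\pm$ are those of $\zeta$. We call it the coordinates of $\zeta$. It satisfies
\begin{equation}\label{system}
\Theta(p)=0,\qquad\Psi(z)=0,\qquad a_\pm\ge0,\qquad a_\pm d_\pm=0,
\end{equation}
and $b_\pm>0$ whenever $a_\pm=0$.
\item\label{open part} Every solution of \eqref{system} close to $z$ is the coordinates of a normalized front.
\item\label{continuity part} On $\M$, the coordinates depend continuously on the front.
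\end{enumerate}
\end{lemma}

\begin{proof}
Let $v=\chi_+(u-U_+)\ge0$ and $f=\Lo_+v$. By \eqref{amplitude} and Taylor's formula, the norm of $f$ on $Q_1(t)$ is $O(A_+(t)^2)$ as $t\to\infty$. Since $\delta<\kappa_+$, Lemma~\ref{asymptotics lemma} applies to $v$. Together with its mirror image, it gives \eqref{ansatz}, and \eqref{system} follows from \eqref{residual}. On the line $y=y_0$ we have $E_\pm=(b_\pm+a_\pm|x|)e^{-\kappa_\pm|x|}$ for $\pm x>0$. This proves uniqueness. It also gives the sign of $b_\pm$, because $A_\pm=e^{-\kappa_\pm|x|+o(|x|)}$.

Now let $\tilde z$ be a solution of \eqref{system} near $z$. By \eqref{residual}, $u[\tilde z]$ solves the equation and is normalized. Omitting the tildes, we have as $x\to\pm\infty$
\begin{equation}\label{derivative expansion}
-\partial_xu[z]=\big(\kappa_\pm(b_\pm+a_\pm X_\pm)-a_\pm+O(e^{-\delta|x|})\big)e^\pm,\qquad X_\pm:=-\frac{\partial_\kappa e^\pm}{e^\pm}=|x|+O(1),
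\end{equation}
with locally uniform constants. At the original point, either $a_\pm>0$, or $a_\pm=0$ and $b_\pm>0$. At the nearby point $a_\pm\ge0$. Hence there is an $R$, independent of the nearby point, such that \eqref{derivative expansion} is positive for $|x|\ge R$. For $|x|\le R$ we use that $\phi/\rho$ is bounded below and that $|\partial_x(u[\tilde z]-u)|\le C\rho\|u[\tilde z]-u\|_\X$. Thus $u[\tilde z]$ is a front, and \eqref{derivative expansion} identifies its rates. This proves \ref{open part}.

For \ref{continuity part}, let $\zeta_j\to\zeta$ in $\M$. We know that $p_j$, $c_j$, and $\kappa_{j\pm}$ converge. Fix an admissible $\delta'>\delta$ and put $\gamma=\kappa_++\delta'<2\kappa_+$. The functions $f_j$ converge to $f$ in $\Y$. By Lemma~\ref{compactness lemma}\ref{tail part}, their norms on $Q_1(t)$ are $O(e^{-2(\kappa_+-\eta)t})$ uniformly in $j$, for each $\eta>0$. Hence $f_j\to f$ in $e^{-\gamma x}\Y$.

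By continuity of inversion, the remainders $\tilde w_j=\Lo_{j+}^{-1}f_j$ of Lemma~\ref{asymptotics lemma} converge in $e^{-\gamma x}\X$. So $E_{j+}=v_j-\tilde w_j$ converges locally, and $a_{j+}$ and $b_{j+}$ converge. On $x\ge1$, the function $w_j=e^{(\kappa_{j+}+\delta-\gamma)x}\,e^{\gamma x}\tilde w_j$ converges in $C_\bdd^{k+2+\alpha}$. The other tail is treated in the same way, and for bounded $x$ we use \eqref{ansatz}.
\end{proof}

Define
\[
h_\pm(z):=\min\{a_\pm,d_\pm\}.
\]
By Lemma~\ref{coordinate lemma}, the coordinates identify a neighborhood in $\M$ of any compact set with a relatively open subset of
\begin{equation}\label{zero set}
\{z:\Theta(p)=0,\ \Psi(z)=0,\ h_+(z)=h_-(z)=0\}.
\end{equation}
We have $D_w\Psi_1=\omega^{-1}\Lo\omega$. Besides $p$ and $w$ there are seven real unknowns, and besides $\Psi_1$ there are three real equations. So by Lemma~\ref{index lemma},
\begin{equation}\label{index}
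z\mapsto(p,\Psi(z))\quad\text{has Fredholm index }4-\iota
\end{equation}
at the coordinates of a front. On $\M$ this index is $2$. The map $\Theta$ is Fredholm of index $m$, so $(\Theta,\Psi)$ is Fredholm of index $m+2$ on $\M$. In particular $\M$ and $\Ss$ are locally compact.

\subsection{Nondegeneracy and uniqueness}

In the next lemma, a dot denotes the derivative in the direction $\dot z$.

\begin{lemma}[Nondegeneracy]\label{kernel lemma}
Let $z$ be the coordinates of a front, and let $\dot z\in\ker D\Psi(z)$ have $\dot p=0$.
\begin{enumerate}[label=\rm(\alph*)]
\item\label{critical kernel} Suppose that $d_->0$ and $d_+\ge0$, and that $\dot a_-=0$ and $a_+\dot d_++d_+\dot a_+=0$. If $a_++d_+>0$, then $\dot z=0$. If $a_+=d_+=0$, then $b_+\dot d_+=(\sigma^+)''(\kappa_+)\dot a_+$, and $\dot a_+=0$ implies $\dot z=0$.
\item\label{shallow kernel} Suppose that $d_\pm\ne0$ and $\dot a_\pm=\dot c=0$. If one tail is steep, then $\dot z=0$. Otherwise such $\dot z$ form a space of dimension at most one.
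\end{enumerate}
\end{lemma}

\begin{proof}
In both parts, $\sigma^\pm(\kappa_\pm)$ and $a_\pm d_\pm$ vanish together with their derivatives along $\dot z$. By \eqref{residual}, so does $\Lo_\pm E_\pm$. Therefore
\[
\Lo\dot u=(\dot c\phi,0),\qquad\dot u(0,y_0)=0,\qquad d_\pm\dot\kappa_\pm=\pm\kappa_\pm\dot c,\qquad\dot d_\pm=(\sigma^\pm)''\dot\kappa_\pm\mp\dot c.
\]
If $d_+=0$, this gives $\dot c=0$. If moreover $a_+>0$, then $\dot d_+=0$, and so $\dot\kappa_+=0$. Thus $a_\pm\dot\kappa_\pm=0$ in all cases. By \eqref{ansatz} and \eqref{derivative expansion}, the quotient $q:=\dot u/\phi$ satisfies
\begin{equation}\label{q expansion}
q=\pm\frac{\dot b_\pm+(\dot a_\pm-b_\pm\dot\kappa_\pm)X_\pm+o(1)}{\kappa_\pm(b_\pm+a_\pm X_\pm)-a_\pm+o(1)}\qquad\text{as }x\to\pm\infty.
\end{equation}
In particular $q$ has limits $q_\pm\in[-\infty,\infty]$.

We claim that $\dot c=0$. Only the case of two steep tails remains, and there \eqref{q expansion} gives $q=-(\dot c/d_\pm+o(1))|x|$. If $\dot c>0$, then $\dot u$ is a subsolution and $q$ tends to $-\infty$ at both ends. This contradicts Lemma~\ref{quotient lemma}\ref{max part}. If $\dot c<0$, replace $\dot z$ by $-\dot z$.

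At a tail that is not pulled, we now have $\dot\kappa_\pm=0$, and $q_\pm$ is finite. Suppose that a tail is steep, say the one at $-\infty$. Lemma~\ref{quotient lemma}\ref{PL part} and the barrier \eqref{barrier} give $\sup_{x\le t}q=\max_{x=t}q$ for very negative $t$. By Lemma~\ref{quotient lemma}\ref{max part}, this holds for all $t$. Letting $t\to\infty$ yields $q\le q_+$. The same argument applies to $-q$, so $q$ is constant. If both tails are shallow, Lemma~\ref{quotient lemma}\ref{max part} shows that $q$ is constant under the single linear condition $q_+=q_-$.

When $q$ is constant, it vanishes because $\dot u(0,y_0)=0$. Then \eqref{q expansion} gives $\dot b_\pm=0$ and $\dot a_\pm=b_\pm\dot\kappa_\pm$. If $\dot\kappa_+=0$, all scalar entries of $\dot z$ vanish and $\omega\dot w=\dot u=0$, so $\dot z=0$. We have shown that $\dot\kappa_+=0$ unless $a_+=d_+=0$. In that case $\dot a_+=b_+\dot\kappa_+$ and $\dot d_+=(\sigma^+)''\dot\kappa_+$ with $b_+>0$, which gives the remaining assertions.
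\end{proof}

\begin{lemma}[Sliding]\label{sliding lemma}
Let $\mathcal V$ be convex, and let $u$ and $v$ be fronts over the same point of $\E$, with speeds $c_u\le c_v$. If a translate $v_t:=v(\cdot+t,\cdot)$ satisfies $v_t\le u$ for $|x|\ge R$, then $v_t\le u$ in $\Omega$.
\end{lemma}

\begin{proof}
For each $s$, the difference $u-v_s$ is a supersolution for the operator $\int_0^1\F_u^{c_u}(v_s+\beta(u-v_s),\Lambda)\,d\beta$. For $s\ge t$ it is nonnegative on $|x|\ge R$. By \eqref{amplitude}, it is nonnegative everywhere when $s$ is large. Let $s_*\ge t$ be the smallest such $s$, and suppose $s_*>t$. We cannot have $v_{s_*}\equiv u$, since then $v_t>u$ in $\Omega$. So $u-v_{s_*}$ is positive. Then $u-v_s$ remains positive on $|x|\le R$ for $s$ slightly below $s_*$, a contradiction.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem~\ref{speed theorem}]
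By symmetry, we may assume in \ref{persistence part} and \ref{normal form part} that the tail at $-\infty$ is steep. Let $z_0$ be the coordinates of $\zeta_0$. We claim that
\begin{equation}\label{Phi}
\Phi(z):=\big(p,\Psi(z),h_-(z),h_+(z)\big)
\end{equation}
is a local homeomorphism at $z_0$. In view of \eqref{zero set}, this proves \ref{persistence part}.

Near $z_0$ we have $h_-=a_-$. Also $h_+=a_+$ if $d_+(z_0)>0$, and $h_+=d_+$ if $a_+(z_0)>0$. In these two cases $\Phi$ is smooth. Its derivative has index zero by \eqref{index} and is injective by Lemma~\ref{kernel lemma}\ref{critical kernel}, so $\Phi$ is a local diffeomorphism.

If $a_+(z_0)=d_+(z_0)=0$, the same reasoning shows that $\Phi_0:=(p,\Psi,a_-,a_+)$ is a local diffeomorphism. In the coordinates it defines, Lemma~\ref{kernel lemma}\ref{critical kernel} gives $\partial d_+/\partial a_+>0$ near $z_0$. So $h_+$ is continuous and strictly increasing in $a_+$, and the claim follows. We note for later use that $(p,\Psi)$ is a submersion at $z_0$ in all three cases.

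Part \ref{normal form part} is now clear for two steep tails. Let the tail at $+\infty$ be pulled. Since $\kappa_+(\sigma^+)''\neq0$, the equations $\sigma^+(\kappa)=0$ and $(\sigma^+)'(\kappa)=d$ can be solved for $\kappa$ and $c$ as smooth functions of $(p,d)$ near $(p_0,0)$. At $d=0$, convexity gives $c=c_*(p)$. Differentiating gives $\partial c/\partial d=d/(\kappa(\sigma^+)''-d)$. Therefore
\[
c=c_*(p)+B(p,d)d^2
\]
with $B$ smooth and positive.

If $a_+(z_0)>0$, then $d_+=0$ at all nearby critical fronts, and \eqref{normal form} holds with $\tau\equiv-1$. Otherwise let $\hat d(p)$ be the value of $d_+$ at $\Phi_0^{-1}(p,0,0,0)$. When $\hat d(p)\ge0$, this point has $h_+=0$. When $\hat d(p)<0$, the zero of $h_+$ has $a_+>0$ and so $d_+=0$. Thus the front over $p$ has $d_+=\max\{\hat d(p),0\}$, and we take $\tau=\hat d\,B(p,\hat d)^{1/2}$. Each step preserves analyticity.

For \ref{uniqueness part}, let $u$ and $v$ be fronts over $p_0$. We first show that
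\begin{equation}\label{speed order}
c_v\le c_u\quad\text{if the tail of $v$ at $+\infty$ and the tail of $u$ at $-\infty$ are steep or pulled.}
\end{equation}
Suppose that $c_u<c_v$. If $\kappa_+(u)>0$, the function $\sigma^+$ belonging to $v$ takes the negative value $(c_u-c_v)\kappa_+(u)$ at $\kappa_+(u)$. So in any case $\kappa_+(v)>\kappa_+(u)$. Likewise $\kappa_-(u)>\kappa_-(v)$. By \eqref{amplitude}, every translate satisfies $v_t\le u$ for large $|x|$, and hence everywhere by Lemma~\ref{sliding lemma}. Letting $t\to-\infty$ gives $U_-\le u$, which is absurd.

If $\sigma_0^-<0$, every front over $p_0$ has a steep tail at $-\infty$, so \eqref{speed order} gives the minimality of the speed. In general, \eqref{speed order} shows that two critical fronts $u$ and $v$ over $p_0$ have the same speed, and therefore the same $\kappa_\pm$ and $d_\pm$. By symmetry assume $d_->0$, and translate $v$ so that the coefficients $b_-$ agree. By \eqref{ansatz}, the quotient $(v-U_+)/(u-U_+)$ has a limit in $[0,\infty]$ at $+\infty$. After exchanging $u$ and $v$ if necessary, the limit is at most $1$.

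For every $t>0$ we then have $v_t\le u$ for large $|x|$. Lemma~\ref{sliding lemma} gives $v\le u$. If $u\not\equiv v$, then $u-v$ is a positive solution for an operator with limits $\Lo_\pm$. By Lemma~\ref{rate lemma}\ref{rate part}, its decay rate at $-\infty$ is at most $\kappa_-$. But $u-v=O(e^{(\kappa_-+\delta)x})$ there. Hence $u=v$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{shallow proposition}]
Normalize the front. By \eqref{index}, the map $(p,\Psi,a_+,a_-,c)$ has index $1-\iota$ at its coordinates. By Lemma~\ref{kernel lemma}\ref{shallow kernel}, the kernel of its derivative has dimension at most $1-\iota$. So it is a submersion, and we can solve $\Psi=0$, $a_\pm=0$ for all nearby $(p,c)$. Now apply Lemma~\ref{coordinate lemma}\ref{open part}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main theorem}]
\emph{Step 1: the local picture.} Choose a continuous affine map $\theta\colon\mathscr P\to\R^2$ with $\theta(p_0)=0$ such that $(\Theta,\theta)$ is a local diffeomorphism at $p_0$. Theorem~\ref{speed theorem} identifies a neighborhood of $\zeta_0$ in $\Ss$ with the zero set of $\spd$ in a small disc in the $\theta$-plane.

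We claim that this zero set is a union of finitely many arcs $\ell_1,\dots,\ell_J$ issuing from the origin, otherwise disjoint, each of which meets every small circle $|\theta|=r$ once. In \ref{smooth part} this holds with $J=2$ by the implicit function theorem. In \ref{analytic part} the zero set is semianalytic, so by Lemma~\ref{analytic lemma} it is enough to check that it has no interior. This is clear if $\spd$ is analytic. If $\spd$ has the form \eqref{normal form}, its zeros are among those of $c_*(c_*+\tau^2)$. Neither factor vanishes identically on the disc, since otherwise $\spd$ would not take both signs.

The function $\spd$ has a strict sign in each sector between the arcs, and both signs occur. So at least two of the arcs separate sectors of opposite sign. We call such arcs \emph{odd}. Let $\K_i$ be the component of $\Ss\setminus\{\zeta_0\}$ that contains $\ell_i\setminus\{\zeta_0\}$. The set $\K_i\cup\{\zeta_0\}$ is closed in $\Ss$.

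\emph{Step 2: if $\ell_i$ is odd and $\K_i$ meets no other arc, then $\K_i\cup\{\zeta_0\}$ is not compact.} Suppose that it is compact. Fix a small $r>0$, and let $\zeta_l$ be the point of $\ell_l$ with $|\theta|=r$. Let $\Ss'$ be the locally compact space obtained from $\Ss$ by removing the parts of the arcs with $|\theta|<r$. The component of $\zeta_i$ in $\Ss'$ is compact and contains no other $\zeta_l$. A compact component of a locally compact metric space has arbitrarily small compact open neighborhoods. So there is a compact, relatively open set $K\subset\Ss'$ that contains $\zeta_i$ and no other $\zeta_l$. The set $K\setminus\{\zeta_i\}$ is open in $\Ss$.

Choose $\delta$ admissible near $K$, and identify fronts with their coordinates. The map $G:=(\Theta,\Psi)$ is Fredholm of index $4$ along $K$. By compactness, there is a finite-dimensional subspace $V$ of its target that is transverse to $\rng DG$ at all points near $K$. So, near $K$, the set $\mathcal N:=G^{-1}(V)$ is a smooth manifold of dimension $\dim V+4$. By \eqref{zero set}, the zero set of the continuous map
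\[
H:=(G,h_+,h_-,c)\colon\mathcal N\to V\times\R^3
\]
agrees with $\Ss$ near $K$.

Since $r$ is small, $\zeta_i$ has a steep tail, and $(\Theta,\theta)$ is a local diffeomorphism at $\pi(\zeta_i)$. What we proved about \eqref{Phi} therefore applies at $\zeta_i$. It shows that $\theta|_{\mathcal N}$ is a submersion there, and that $(G,h_+,h_-,\theta)$ is a system of topological coordinates on $\mathcal N$.

Let $O_1$ be a small open neighborhood of $\zeta_i$ in $\mathcal N$. Let $O_2\subset\mathcal N$ be an open set that is disjoint from $\overline{O_1}\cap\{|\theta|\le r\}$ and satisfies $O_2\cap H^{-1}(0)=K\setminus\{\zeta_i\}$. Then
\[
\mathcal N_+:=O_2\cup\big(O_1\cap\{|\theta|\ge r\}\big)
\]
is a smooth manifold with boundary $O_1\cap\{|\theta|=r\}$. The zero set of $H$ in $\mathcal N_+$ is $K$, and its only boundary point is $\zeta_i$.

On the boundary, use the coordinates $(G,h_+,h_-,\vartheta)$, where $\vartheta$ is the polar angle of $\theta$. The homotopy
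\[
\big(G,\ h_+,\ h_-,\ c(tG,th_+,th_-,\vartheta)\big),\qquad0\le t\le1,
\]
vanishes only at $\zeta_i$ and joins $H$ to $(G,h_+,h_-,\spd(\vartheta))$. Since $\ell_i$ is odd, $H|_{\partial\mathcal N_+}$ has local degree $\pm1$ at $\zeta_i$.

Now approximate $H$ uniformly, on a compact neighborhood of $K$ in $\mathcal N_+$, by a smooth map for which $0$ is a regular value both in the interior and on the boundary. Its zero set is a compact one-dimensional manifold with an odd number of boundary points. This is impossible, and Step 2 is proved.

Part \ref{smooth part} follows. Indeed, both arcs are odd. If $\K_1\ne\K_2$, each contains a sequence with no limit point in $\Ss$, and Lemma~\ref{compactness lemma} applies.

\emph{Step 3: the curve.} In the analytic case, carry out the construction of $\mathcal N$ at a single point of $\Ss$. It exhibits $\Ss$ locally as the semianalytic subset $H^{-1}(0)$ of a finite-dimensional analytic manifold. By Lemma~\ref{analytic lemma}, $\Ss$ is locally connected, and any two points of a connected open subset can be joined in it by a piecewise analytic path.

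A compact or proper path of this kind can be made simple as follows. Divide it into injective analytic arcs. Follow the first arc until it first meets a later one, switch to the last arc through that point, and repeat.

Suppose that $\K_i=\K_l$ for some $i\neq l$. Join $\ell_i$ to $\ell_l$ by a path in $\K_i$, and extend it along both arcs to points closer to $\zeta_0$ than the rest of the path. After making it simple and closing it up through $\zeta_0$, we have the required loop.

Otherwise the $\K_i$ are distinct. For each of two odd arcs, $\K_i\cup\{\zeta_0\}$ is connected, locally connected, locally compact, and not compact. Take a locally finite cover of it by relatively compact connected open sets. By K\"onig's lemma, there is an infinite sequence of distinct members, the first containing $\zeta_0$ and each meeting the next. This gives a proper piecewise analytic ray starting at $\zeta_0$, which we make simple. The two rays meet only at $\zeta_0$. Their union is a curve that leaves every compact subset of $\Ss$ in both directions, and Lemma~\ref{compactness lemma} completes the proof.
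\end{proof}

\begin{proof}[Proof of Theorem~\ref{stable theorem}]
Under \eqref{H2}, both tails are steep and the operators $\Lo_\pm\colon\X'\to\Y'$ are invertible. So $\zeta_0$ is regular, and by Theorem~\ref{speed theorem} the nearby elements of $\M$ have the form $(u(\Lambda),\Lambda,\spd(\Lambda))$, with smooth dependence on $\Lambda$. Differentiating the equation at $\zeta_0$ gives
\[
\F_u\,\partial_\mu u+\F_\mu+\partial_\mu\spd\,(u_x,0)=0.
\]
Hence \eqref{H3} implies $\partial_\mu\spd\ne0$.

To prove \eqref{H1}, let $v\in\X$ solve $\Lo v=0$. We can take $\kappa'<0$ in \eqref{barrier}, so that $v/g\to0$ at both ends. By Lemma~\ref{quotient lemma}\ref{PL part}, $v/\phi$ attains its supremum. It is therefore constant, and \ref{H1 part} is proved.

In the analytic case, let $\M_0$ be the component of $\zeta_0$ in the open subset of $\M$ where \eqref{H2} holds. It is a connected analytic manifold with local coordinates $\Lambda$, and $c$ is an analytic function on it. Consider a sequence in $\M_0\cap\Ss$ with no limit point in $\M_0$. A subsequence either degenerates or converges to a front at which \eqref{H2} fails. In both cases \ref{blowup}, \ref{splitting}, or spectral degeneracy occurs.

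If $m=1$, then $c$ has a zero that is not isolated, so $c\equiv0$ on $\M_0$. A local homeomorphism from a connected one-dimensional manifold to $\R$ is injective. Thus $\M_0$ is a graph over an open interval, which proves \ref{one part}.

Let $m=2$. If $c\equiv0$, take a small circle through $\zeta_0$. Otherwise, by Lemma~\ref{analytic lemma}, the zero set of $c$ is a closed, locally finite graph in $\M_0$. At each vertex the edges are paired so as to form analytically parameterized arcs. Following this pairing from $\zeta_0$ gives a curve that either closes up or uses each edge at most once. In the second case it leaves every compact subset of $\M_0$ in both directions. This proves \ref{two part}.
\end{proof}

\section{Realization of the alternatives}\label{example section}

In all of the examples, $\Omega'=(0,1)$ and the boundary conditions are homogeneous Neumann conditions. Solutions of the corresponding ODE then solve the PDE.

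\begin{example}[Passing a spectral degeneracy]\label{cubic example}
Consider
\[
\Delta u+\mu u_x+u(1-u)(u+\lambda)=0,\qquad U_-=1,\quad U_+=0.
\]
At $c=0$ we have $\sigma^+(\kappa)=\kappa^2-\mu\kappa+\lambda$ and $\sigma^-(\kappa)=\kappa^2+\mu\kappa-1-\lambda$. The function $u=(1+e^{x/\sqrt2})^{-1}$ is a standing front for $\mu=\sqrt2(\lambda+\frac12)$, with
\[
\kappa_\pm=1/\sqrt2,\qquad d_+=\sqrt2\,(\tfrac12-\lambda),\qquad d_-=\sqrt2\,(\lambda+\tfrac32).
\]
It satisfies \eqref{H2} only for $-1<\lambda<0$, so the curve of \cite{CWW} ends at $\lambda=-1$ and $\lambda=0$. However, it is critical for $-\frac32\le\lambda\le\frac12$.

For $\lambda>\frac12$ there is a monotone front with $\mu=2\sqrt\lambda$, by Hadeler and Rothe \cite{HR}. Its tail at $+\infty$ is pulled. The symmetry $(u(x),\lambda,\mu)\mapsto(1-u(-x),-1-\lambda,-\mu)$ covers $\lambda<-\frac32$. By Theorem~\ref{speed theorem}, these fronts form a continuous curve in $\Ss$ over all $\lambda\in\R$, with \ref{blowup} at both ends. For $\lambda>0$,
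\[
\spd=2\sqrt\lambda-\mu+\sqrt2\,\max\big\{1/\sqrt2-\sqrt\lambda,\,0\big\}^2,
\]
which is not of class $C^2$.
\end{example}

\begin{example}[A branch that ends]\label{dead end example}
Let $P=(u^2-\lambda)(1-u)$ and $f=-P(\frac12+P_u)$, and consider
\[
\Delta u+\mu u_x+f(u,\lambda)=0.
\]
For $\mu=-\frac12$ and $0\le\lambda<\frac12$, the solution of $u_x=-P$ that joins $1$ to $\sqrt\lambda$ gives a normalized standing front $\zeta_\lambda$. It satisfies \eqref{H2} when $\lambda>0$. As $\lambda\to0$, it converges in $\X\times\R^3$ to the front with $\lambda=0$, which decays like $1/x$. So \ref{decay} occurs, while \ref{blowup} and \ref{splitting} do not.

We claim that the $\zeta_\lambda$ are the only normalized standing fronts, critical or not, near this endpoint. The limits of such a front are constant, because $\partial_yU_\pm$ solves $V''+f_uV=0$ with Dirichlet conditions and $f_u<\pi^2$. Hence $\lambda\ge0$, $U_-=1$, and $U_+=\pm\sqrt\lambda$.

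If $U_+=-\sqrt\lambda<0$, then $f_u(U_+,\lambda)>0$ and $\mu<0$, so $\sigma^+$ has no nonnegative root. This case is impossible. If $U_+=\sqrt\lambda>0$, the claim follows from Theorem~\ref{speed theorem}\ref{uniqueness part}, with $\mu$ regarded as the speed.

If $\lambda=0$, then $f$ is nonincreasing near both endpoints of $[0,1]$. For two fronts with $\mu_u\le\mu_v$, the inequality $v_t\le u$ on a sufficiently long finite cylinder therefore extends to the tails by the maximum principle. Decreasing $t$ as in Lemma~\ref{sliding lemma}, we must arrive at $v_t\equiv u$. This proves the claim.
\end{example}

\begin{example}[Two pulled tails]\label{doubly pulled example}
For $\lambda=2$, the equation
\[
\Delta u-4uu_x-\lambda u(1-u^2)=0
\]
has the standing front $u=-\tanh x$. At the states $U_\pm=\mp1$ we have $\sigma^\pm(\kappa)=\kappa^2-(4\pm c)\kappa+2\lambda$, so both tails are pulled. When $\lambda>2$, there is no $c$ for which $\sigma^+$ and $\sigma^-$ both have nonnegative roots. Thus the steep tail in Theorem~\ref{speed theorem}\ref{persistence part} is needed.
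\end{example}

\begin{example}[Loops, isolated fronts, and splitting]\label{other example}
For $\Delta u-\beta(\Lambda)u_x+u-u^3=0$, the front $-\tanh(x/\sqrt2)$ has speed function $\spd=\beta$. The choice $\beta=|\Lambda|^2-1$ gives a loop, and $\beta=|\Lambda|^2$ gives an isolated standing front. For $\beta=\lambda\mu$, Theorem~\ref{main theorem}\ref{analytic part} applies at $\Lambda=0$ although \eqref{H3} fails.

Finally, let $P=u(1-u)((u-\frac12)^2+\lambda)$. For $\mu=0$ and $\lambda>0$, the solutions of $u_x=-P$ joining $1$ to $0$ are standing fronts of $\Delta u+\mu u_x-PP_u=0$. As $\lambda\to0$ they split at $u=\frac12$, while $\kappa_\pm\to\frac14$.
\end{example}

\appendix
\section{Quoted results}\label{appendix}

We use the terminology of Section~\ref{linear section}. The first lemma combines classical Schauder theory with \cite[Theorem A.1]{CWW}, where the statements on principal eigenvalues are credited to Amann and L\'opez-G\'omez.

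\begin{lemma}[Principal eigenvalues]\label{eigenvalue lemma}
An $x$-independent operator $\A$ is Fredholm of index zero from $\X'$ to $\Y'$, and also between the subspaces of $\X$ and $\Y$ with a given period in $x$. There is a unique $\sigma_0\in\R$ for which $\A\varphi=(\sigma_0\varphi,0)$ has a positive solution $\varphi\in\X'$, and $\varphi$ is unique up to a factor. If $\sigma_0<0$, then $\A\colon\X'\to\Y'$ is invertible, and every nonzero supersolution in $\X'$ is positive.
\end{lemma}

\begin{lemma}[Harnack inequality]\label{harnack lemma}
If $v\ge0$ is a solution in $Q_2(t)$ for an operator with bound $M$, then
\[
\|v\|_{C^{k+2+\alpha}(Q_1(t))}\le Cv(t,y_0),\qquad v\ge C^{-1}v(t,y_0)\rho\quad\text{in }Q_1(t),
\]
where $C$ depends on the operator only through $M$.
\end{lemma}

The bound on $\sup v$ follows from the interior Harnack inequality, its version for oblique conditions \cite{Lieberman}, and the Carleson estimate at a Dirichlet boundary \cite{BCN}. A zeroth-order term in $\Lo_2$ can first be removed by dividing $v$ by a suitable function bounded away from zero. Schauder estimates then give the first inequality. The second follows from the first by compactness and the Hopf lemma.

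The next result is \cite[Lemmas A.3, A.5, and 2.11]{CWW}. The last of these is stated there for linearizations of $\F$, but its proof uses only the properties assumed here.

\begin{lemma}[Fredholm properties]\label{fredholm quoted}
Let $\Lo$ be an operator with limits $\Lo_\pm$. If both $\Lo_\pm$ are injective on $\X$, then $\Lo\colon\X\to\Y$ has closed range and finite-dimensional kernel. If both have negative principal eigenvalues on $\Omega'$, then $\Lo_\pm\colon\X\to\Y$ are invertible and $\Lo$ is Fredholm of index zero.
\end{lemma}

For the following facts, see \cite{BM}. The final assertion is a consequence of Puiseux's theorem.

\begin{lemma}[Semianalytic sets]\label{analytic lemma}
Every point of a semianalytic set has arbitrarily small neighborhoods in the set within which any two points can be joined by a piecewise analytic path. Near each of its points, a planar semianalytic set without interior is a finite union of analytic arcs issuing from that point. These arcs are otherwise disjoint, and each meets every small circle about the point once. For the zero set of a nonzero analytic function, the arcs fall into pairs, and the union of each pair has an injective analytic parameterization.
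\end{lemma}

\end{document}
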